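\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bellman--Ford--Moore on sparse random graphs]{The average running
time of the Bellman--Ford--Moore algorithm on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be the number of vertex scans made by the queue-based
Bellman--Ford--Moore algorithm (also known as SPFA) on the random digraph with
$n$ vertices, arc probability $c/n$ and i.i.d.\ nonnegative weights. According
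to a folklore conjecture, the algorithm has linear average running time on
random graphs. We disprove this. For every $c>1$ and every nondegenerate weight
distribution, with high probability $S_n$ is at least a constant times
$n\log n$, unless the source reaches only $o(n)$ vertices. Under mild
assumptions there is a matching upper bound, so that the expected running time
is $\Theta(n\log n)$. The lower bound is obtained by comparing the queue with a
process on a Galton--Watson forest.
\end{abstract}

\maketitle

\section{Introduction and main result}

The \emph{Bellman--Ford--Moore algorithm} \cite{Bellman,Ford,Moore} finds the
weighted distances from a source $s$ in a digraph with arc weights $w(u,v)$. It
maintains a \emph{label} $d(v)$ for each vertex and a first-in first-out queue
of vertices. Initially $d(s)=0$, all other labels are infinite, and the queue
consists of $s$. As long as the queue is nonempty, its first vertex $u$ is
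removed and \emph{scanned}. This means that the arcs $(u,v)$ are examined one
after another, and whenever
$$d(u)+w(u,v)<d(v),$$
the label $d(v)$ is replaced by the left-hand side and $v$ is appended to the
queue, unless it is already there.

With $n$ vertices and $m$ arcs the running time is $\Theta(nm)$ in the worst
case. On random inputs the algorithm is far quicker; see \cite{CGR} for
experiments. Duan \cite{Duan}, who gave it the name Shortest Path Faster
Algorithm (SPFA), asserted that the average number of scans per vertex is
bounded, so that the running time is $O(m)$. Restricted to random graphs, the
assertion has survived as a folklore conjecture. For instance, the textbook
\cite[Section 4.4]{SW} lists the typical running time as linear.

The closest rigorous results are due to Meyer \cite{Meyer}. He constructed
sparse graphs on which the algorithm needs expected time
$\Omega(n^{4/3-\varepsilon})$ with independent uniform weights, and the bound
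was raised to a quadratic one in \cite{MNW}. Those graphs are built from gadgets
which control the order of the queue; only the weights are random. Worst-case
lower bounds for classes of relaxation algorithms are given in
\cite{Atalig,Eppstein}. The $\Omega(n\log n)$ bound of \cite{MP} concerns
complete digraphs, where it is much smaller than $m$. In the other direction, a
modified algorithm aimed at linear time on random graphs is proposed in
\cite{Li}, and the work of the algorithm started from a random set of sources is
bounded in \cite{KR}. We know of no proof of a superlinear lower bound on random
graphs. Such a proof has to use the queue discipline, because other algorithms
do achieve linear average time for uniform weights \cite{Meyer}.

We consider the standard sparse model. Fix $c>1$. The vertex set is
$V=\{1,\ldots,n\}$, the source is $s=1$, and each ordered pair of distinct
vertices is an arc with probability $p=c/n$, independently of the others. The
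weights are independent copies of a random variable $\xi\geq0$. The arcs leaving
a vertex are listed in an order given by an arbitrary rule which looks only at
these arcs and their weights. Thus, lists sorted by index or by weight are
allowed. Let $S_n$ be the number of scans and $A_n$ the number of arc
examinations. Since $S_n\leq A_n+1$, the running time is of order $n+A_n$.

Let $\zeta\in(0,1)$ solve $1-\zeta=e^{-c\zeta}$, and let $\cE_n$ be the event
that at least $\zeta n/2$ vertices can be reached from $s$. It is classical that
$\Prob(\cE_n)\to\zeta$, and that outside $\cE_n$ and an event of probability
$o(1)$ only $O(\log n)$ vertices can be reached.

\begin{Theorem}\label{main}
Let $c>1$.

\noindent{\rm (i)} If the distribution of $\xi$ is nondegenerate, then there is
$\kappa>0$, depending only on $c$ and on this distribution, such that
\begin{equation}\label{lower}
\lim_{n\to\infty}\Prob\big(\cE_n\cap\{S_n<\kappa n\log n\}\big)=0.
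\end{equation}

\noindent{\rm (ii)} If $\E\xi<\infty$ and $\Prob\{\xi=0\}<1/c$, then
$\E A_n=O(n\log n)$.

\noindent In particular, under the assumptions of both parts, $\E S_n$ and
$\E A_n$ are $\Theta(n\log n)$.
\end{Theorem}

\begin{Rem}
Both parts apply to uniform weights on $[0,1]$ or on $\{1,\ldots,L\}$ with fixed
$L\geq2$, and to exponential weights. Nondegeneracy is necessary in (i): with
constant weights the algorithm is breadth-first search and $S_n\leq n$. Negative
weights of the form $w(u,v)+\varphi(u)-\varphi(v)$, as in the vertex-potential
model of \cite{CFMP}, are covered as well, because for given adjacency lists the
potential $\varphi$ changes the outcome of no comparison.

The new statement is (i). Part (ii) reflects the familiar fact that optimal
paths have $O(\log n)$ arcs, see \cite{BHH}, and is included to show that (i) is
sharp. We do not identify a leading constant, and we do not treat undirected
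graphs or degrees growing with $n$.
\end{Rem}

\section{The approach and an auxiliary result}\label{approach}

We divide the run into \emph{passes}. Pass $0$ is the scan of $s$, and pass
$t+1$ consists of the scans of the entries appended during pass $t$. No vertex
is scanned twice in one pass. Let $Q_t$ be the set of vertices in the queue and
$d_t(v)$ the label of $v$ at the end of pass $t$. Then
\begin{equation}\label{sum}
S_n=1+\sum_{t\geq0}|Q_t|.
\end{equation}
Let $\dist(v)$ be the least number of arcs in a path from $s$ to $v$, and put
$B_t:=\{v:\dist(v)\leq t\}$. By induction, the first scan of $v$ takes place in
pass $\dist(v)$. Hence only vertices of $B_t$ are scanned in passes $0,\ldots,t$,
and $d_t(v)<\infty$ if and only if $v\in B_{t+1}$. A vertex outside the queue
either has an infinite label or has been scanned with its present label, whence
\begin{equation}\label{relaxed}
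d_t(v)\leq d_t(u)+w(u,v)\quad\text{for all arcs }(u,v)\text{ with }u\notin Q_t.
\end{equation}

Throughout, $k:=\lfloor\log_c n\rfloor$, and `whp' means with probability
tending to one. Most reachable vertices are discovered around pass $k$. The next
result shows that the queue then stays long for another $\delta k$ passes.

\begin{Theorem}\label{queue}
Let $c>1$ and let $\xi$ be nondegenerate. For each $\rho\in(0,1)$ there are
$\varepsilon,\delta>0$, depending only on $\rho$, $c$ and the distribution of
$\xi$, such that
$$\lim_{n\to\infty}\ \max_{0\leq t\leq(1+\delta)k}
\Prob\{|B_{t+1}|\geq\rho n,\ |Q_t|\leq\varepsilon n\}=0.$$
\end{Theorem}

The reason is as follows. If the queue is short, then \eqref{relaxed} forces
most finite labels to lie within a bounded distance of one another. On the other
hand, a label is a sum along a path, and the fluctuations collected on the early
part of this path keep the labels of two typical vertices far apart.

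The difficulty is that a label crosses many arcs in a single pass when their
endpoints happen to stand in the queue in the right order, and this order itself
depends on the weights. Scanning in Dijkstra's order would finish the job in one
pass. We shall see that a label can gain a pass at a vertex only if that vertex
was put into the queue from a side branch. On a Galton--Watson tree the side
branches are independent and identically distributed, so that $r$ such gains
cost a factor $1/r!$. This permits a comparison of the algorithm with a process
on a branching forest up to pass $(1+\delta)k$.

Three known devices enter the proof. The comparison follows a path of
disagreements, in the manner of \cite{BM}. Factorial bounds for monotone paths
are standard in the study of random greedy algorithms, see \cite{NO}, where the
order is an independent input. Finally, lowering the weight of a winning path
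while all else is frozen is akin to the isolation arguments of \cite{BV}.

Here is the plan in precise terms. Put $\eta:=\rho^2/7$. Fix $K\in\N$ and let
$v_1,\ldots,v_{2K}$ be independent uniform vertices, independent of the weighted
graph. Among the $K$ pairs $(v_{2j-1},v_{2j})$ consider those in which both
labels $d_t$ are finite. Given $J\in\N$ and $W>0$, call such a pair \emph{close}
if its labels differ by at most $W$, and \emph{exposed} if one of its vertices
can be reached from $Q_t$ along at most $J$ arcs. Let $X_1$, $X_2$ and $X_3$
count the pairs which are close, exposed, and neither, respectively. We shall
choose $J,W,\varepsilon,\delta$, not depending on $K$, such that for every
sequence $t=t_n$ with $\lfloor0.9k\rfloor\leq t\leq(1+\delta)k$
\begin{align}
\limsup_{n\to\infty}\Prob\{X_1>2\eta K\}&\leq e^{-2\eta^2K},\label{close}\\
\limsup_{n\to\infty}\Prob\{X_2>2\eta K,\ |Q_t|\leq\varepsilon n\}
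&\leq e^{-2\eta^2K},\label{exposed}\\
\limsup_{n\to\infty}\Prob\{X_3>2\eta K\}&\leq e^{-2\eta^2K}.\label{neither}
\end{align}
These bounds imply Theorem \ref{queue}. Indeed, given a graph with
$|B_{t+1}|\geq\rho n$, the pairs have two finite labels independently, each with
probability at least $7\eta$. By Hoeffding's inequality,
$X_1+X_2+X_3\leq6\eta K$ then has probability at most $e^{-2\eta^2K}$. So the
probability in the theorem has upper limit at most $4e^{-2\eta^2K}$ along
$(t_n)$, and $K$ is arbitrary. Smaller values of $t$ are covered by Markov's
inequality, since $\E|B_{t+1}|=O(c^t)$.

\section{Proof of Theorem \ref{main}}

\noindent{\sc Proof of (i)}. Breadth-first search tests each pair of vertices in
at most one direction. Hence $(\dist(v))_{v\in V}$ has the same law as in the
undirected graph $G(n,c/n)$. In that graph the largest component has
$(\zeta+o(1))n$ vertices whp, and all others have $O(\log n)$ vertices.
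Moreover, the distance between two uniform vertices of the largest component,
divided by $\log_c n$, tends to $1$ in probability; see
\cite[Sections 2.3 and 2.4]{Durrett}.

Take $\varepsilon$ and $\delta$ from Theorem \ref{queue} with $\rho=\zeta/3$.
Let $I$ be the set of integers in $[(1+\delta/2)k,(1+\delta)k]$ and $t_0:=\min I$.
By the facts just quoted, $\Prob(\cE_n\cap\{|B_{t_0}|<\zeta n/3\})\to0$.
Therefore
$$\max_{t\in I}\Prob\big(\cE_n\cap\{|Q_t|\leq\varepsilon n\}\big)\to0.$$
By Markov's inequality, whp either $\cE_n$ fails or $|Q_t|>\varepsilon n$ for at
least half of the $t\in I$. Together with \eqref{sum} this gives \eqref{lower}
with $\kappa=\varepsilon\delta/(5\log c)$.

\smallskip
\noindent{\sc Proof of (ii)}. Let $L(v)$ be the least weight of a path from $s$
to $v$, and $h(v)$ the least number of arcs in a path of this weight. Set both
equal to $0$ if $v$ cannot be reached. By induction along such a path, the label
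of a reachable $v\neq s$ is final at the end of pass $h(v)-1$. Hence $v$ is
scanned at most $h(v)$ times. Since $h(v)$ does not depend on the arcs leaving
$v$,
$$\E A_n\leq c+c\sum_{v}\E h(v).$$
As $c\,\Prob\{\xi=0\}<1$, there are $\theta,\gamma>0$ with
$q:=ce^{\theta\gamma}\E e^{-\theta\xi}<1$. The expected number of paths from $s$
with $j$ arcs and weight at most $\gamma j$ is at most $q^j$. Distinguishing
whether or not $L(v)>\gamma h(v)$, we get
$$\sum_v\E h(v)\leq\gamma^{-1}\sum_v\E L(v)+\sum_{j\geq1}jq^j.$$
Let $\Delta_n$ be the largest finite value of $\dist$. Comparison with a path of
$\dist(v)$ arcs chosen without looking at the weights yields
$\E L(v)\leq\E\xi\,\E\Delta_n$. Lemma \ref{depth} finishes the proof.

\section{Proof of Theorem \ref{queue}}

The constants $0<a\leq1/100$ and $0<\delta\leq a/4$ will be chosen later. Put
$$g:=\lfloor0.9k\rfloor,\qquad \ell:=\lfloor ak\rfloor,\qquad
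H:=k-g+\ell,\qquad T:=\lfloor\delta k\rfloor.$$
We always assume that $n$ is large. Let $R:=B_{g-1}$, $V':=V\setminus R$,
$n':=|V'|$ and $\Gamma:=B_g\setminus R$. Let $\cF$ be the $\sigma$-field
generated by $R$, the arcs leaving its vertices and their weights. It determines
the run up to the end of pass $g-1$. At that moment the vertices of $\Gamma$ are
in the queue, while the other vertices of $V'$ have infinite labels and no
in-neighbours in $R$. Given $\cF$, the arcs leaving the vertices of $V'$ and
their weights have their original distribution. By Markov's inequality, whp
\begin{equation}\label{ball}
|B_g|\leq c^g\log n.
\end{equation}
All conditional estimates given $\cF$ are made on this event, on which
\begin{equation}\label{density}
n'\sim n\quad\text{and}\quad|\Gamma|/n'\leq2c^{g-k}\log n.
\end{equation}

\emph{Two forests.} Whp all $v_j$ lie in $V'$. Let $\bT$ be the forest of depth
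at most $H$ whose nodes carry \emph{names} in $V'$ and which is defined as
follows. Its $2K$ roots are named $v_1,\ldots,v_{2K}$. A node of depth less than
$H$ named $v$ has one child named $u$ for each arc $(u,v)$ with $u\in V'$, and
the edge between them has weight $w(u,v)$.

Given $\cF$, let $\bG$ consist of $2K$ independent Galton--Watson trees with
offspring distribution ${\rm Bin}(n',p)$, independent uniform names in $V'$, and
independent edge weights distributed as $\xi$. The expected number of its nodes
of depth at most $2H$ is $O(c^{2H})=O(n^{0.22})$. So whp there are at most
$n^{1/4}$ of them and their names are distinct. The in-neighbours of a vertex
$v$ in $V'$ can be generated by drawing ${\rm Bin}(n',p)$ distinct uniform
elements of $V'$ and discarding $v$ if it is drawn. Take the roots and these
draws from $\bG$, in breadth-first order, until a name is repeated. This gives a
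coupling in which whp
\begin{equation}\label{coupling}
\begin{gathered}
\text{the nodes of $\bG$ of depth at most $2H$ have distinct names,}\\
\text{and those of depth at most $H$ form $\bT$.}
\end{gathered}
\end{equation}
When the names in $\bT$ are distinct, we identify its nodes with their names. In
either forest, a node whose name is in $\Gamma$ is called a \emph{seed}.

\emph{Stamps.} Give the $i$th scan of pass $g$ the \emph{stamp} $(g,i)$. If an
entry is appended during a scan with stamp $(t,i)$, give its own scan the stamp
$(t+1,i)$. Stamps are ordered lexicographically, and for $\tau=(t,i)$ we write
$\tau\pm1:=(t\pm1,i)$. Since the queue is first-in first-out, the stamps of
successive scans are nondecreasing. For $z\in\Gamma$ let $(g,i(z))$ be the stamp
of its first scan.

\emph{The tree process.} On either forest we run the following process. A seed
named $z$ starts with the label $d_{g-1}(z)$ and is \emph{due} at $(g,i(z))$.
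All other nodes start with an infinite label and are \emph{idle}. The stamps
$\tau=(t,i)$ with $t\geq g$ and $1\leq i\leq|Q_{g-1}|$ are treated in increasing
order. First, all nodes due at $\tau$ \emph{fire}: each becomes idle and sends
to its parent, if it has one, its label plus the weight of the edge. Then each
node that has received a value smaller than its label adopts the smallest value
received and, if it is idle, becomes due at $\tau+1$.

The process is well defined even on an infinite tree, as every node has finitely
many children and every stamp has finitely many predecessors. The history of a
node depends only on its subtree. A node fires at most once per pass, and its
labels at successive firings decrease strictly. By induction on $t$,
\begin{equation}\label{origin}
\begin{gathered}
\text{a node firing at $(t,i)$ has, exactly $t-g$ generations below it,}\\
\text{a seed whose name $z$ satisfies $i(z)=i$.}
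\end{gathered}
\end{equation}
We call the process on $\bG$ \emph{ideal} and the process on $\bT$
\emph{truncated}, and denote their labels at the end of pass $t$ by $D_t$ and
$\widetilde D_t$. If the names in $\bT$ are distinct, then by \eqref{origin} no
two nodes fire at the same stamp in the truncated process. Since $k+T-g\leq H$,
\eqref{coupling} and \eqref{origin} likewise imply that
\begin{equation}\label{noties}
\begin{gathered}
\text{up to the end of pass $k+T$, no two nodes of $\bT$}\\
\text{fire at the same stamp in the ideal process.}
\end{gathered}
\end{equation}

For a seed $z$ of $\bT$ let $\pi_z$ be a path with $g$ arcs from $s$ to $z$,
chosen without looking at the weights.

\begin{Lemma}\label{geometry}
Whp the names in $\bT$ are distinct and the following statements hold.

\noindent{\rm (a)} There are at most $c^{2\ell}$ seeds in $\bT$. All have depth
at least $k-g-\ell$, and none is a descendant of another.

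\noindent{\rm (b)} For each seed $z$ of $\bT$, every arc with tail in
$B_{g+3\ell}$ and head on $\pi_z$ belongs to $\pi_z$.

\noindent{\rm (c)} For distinct seeds $z,z'$ of $\bT$, every common vertex $y$ of
$\pi_z$ and $\pi_{z'}$ satisfies $\dist(y)<g-\lfloor k/2\rfloor$.
\end{Lemma}

\begin{proof}
The names are distinct by \eqref{coupling}. By \eqref{density}, the conditional
mean number of seeds of $\bG$ at depth $j$ is at most $4Kc^{j+g-k}\log n$. The
sum over $j\leq H$ is $O(c^\ell\log n)$, and the sum over $j<k-g-\ell$ is
$O(c^{-\ell}\log n)$. This proves the first two claims in (a).

Let $\omega_z$ be $\pi_z$ followed by the path in $\bT$ from $z$ to its root. It
has at most $g+H=k+\ell$ arcs. If one of the remaining claims fails, we find a
second walk from $s$ to a root, different from $\omega_z$, with few arcs outside
$\omega_z$. If a seed $z'$ is an ancestor of $z$, take $\omega_{z'}$, which adds
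at most $g$ arcs. If an arc violates (b), go to its tail along at most $g+3\ell$
arcs, cross it and continue along $\omega_z$. This adds at most $g+3\ell+1$
arcs. The violating arc is not in $\omega_z$, since the vertices of $\omega_z$
after $z$ lie in $V'\setminus\{z\}$ and hence not on $\pi_z$. If $y$ violates
(c), follow $\pi_z$ up to $y$ and $\omega_{z'}$ afterwards, which adds at most
$k/2+H$ arcs. In each case the two walks together use at most $1.95k$ arcs. By
Lemma \ref{walks}, whp this does not happen.
\end{proof}

Statement (b) has the following consequences for the algorithm. Up to the end of
pass $g+3\ell$ the vertices of $\pi_z$ receive values along $\pi_z$ only, so that
each is scanned exactly once in this period. Hence
\begin{equation}\label{quiet}
\begin{gathered}
\text{$d_{g-1}(z)$ is the weight of $\pi_z$, and}\\
\text{no in-neighbour of $z$ is scanned in passes $g,\ldots,g+3\ell$.}
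\end{gathered}
\end{equation}
Also, $\pi_z$ and $\pi_{z'}$ do not meet again after they have parted, and
\begin{equation}\label{order}
\begin{gathered}
\text{the order of $i(z)$ and $i(z')$ is decided by the adjacency list}\\
\text{of the last common vertex of $\pi_z$ and $\pi_{z'}$.}
\end{gathered}
\end{equation}

Put $r:=\lfloor\ell/2\rfloor$. A \emph{ladder} consists of a path
$x_0,\ldots,x_h$ in $\bG$ which starts at a root and has length $h\leq H$,
indices $0\leq j_1<\ldots<j_r<h$, and for each $i\leq r$ a child
$y_i\neq x_{j_i+1}$ of $x_{j_i}$, such that in the ideal process
$y_1,\ldots,y_r$ fire at stamps $\tau_1>\ldots>\tau_r$ belonging to passes at
most $k+T$. From now on, $\delta$ is so small that
\begin{equation}\label{delta}
2c\,(4ec\delta/a)^{a/2}<1.
\end{equation}

\begin{Lemma}\label{ladder}
Whp there is no ladder.
\end{Lemma}

\begin{proof}
Condition on $\cF$. Let $\lambda(\tau)$ be the probability that a given root
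fires at $\tau$ in the ideal process, and let $\Lambda$ be the sum of
$\lambda(\tau)$ over the stamps of passes $g,\ldots,k+T$. By \eqref{density} and
\eqref{origin},
$$\Lambda\leq\sum_{t=g}^{k+T}\min(1,2c^{t-k}\log n)\leq T+O(\log\log n)\leq2T.$$
A node has on average at most $c$ children and at most $c^2$ ordered pairs of
distinct children. The subtrees of $y_1,\ldots,y_r$ are disjoint from each other
and from the path. By the branching property they are independent copies of a
tree of $\bG$. Thus, for given $h$ and $j_1,\ldots,j_r$, the mean number of
ladders is at most
$$2Kc^{h+r}\sum_{\tau_1>\ldots>\tau_r}\lambda(\tau_1)\cdots\lambda(\tau_r)
\leq2Kc^{H+r}\frac{\Lambda^r}{r!}.$$
Summing over $h$ and the indices, we obtain the bound
$2K(H+1)(2c)^H(2ecT/r)^r$. Since $H\leq k$, $r\sim ak/2$ and $T/r\to2\delta/a$,
it tends to zero by \eqref{delta}.
\end{proof}

\begin{Lemma}\label{compare}
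For each fixed $J$, whp $d_t(x)=D_t(x)=\widetilde D_t(x)$ for all nodes $x$ of
depth at most $J$ and all $g\leq t\leq k+T$.
\end{Lemma}

\begin{proof}
Assume \eqref{coupling} and the conclusions of Lemmas \ref{geometry} and
\ref{ladder}. We compare the ideal process with a second process, which is
either the truncated process or the algorithm. In the latter case scans are
called firings. The \emph{record} of a node of $\bT$ lists its firings in passes
$g,\ldots,k+T$, each with its stamp and the label held at that moment. Call $x$
\emph{bad} if its two records differ, and let $\sigma(x)$ be the first stamp at
which they do. A bad node $x$ is \emph{terminal} if it has depth $H$, or if it is
a seed and $\sigma(x)$ lies in a pass later than $g+3\ell$.

Let $x$ be bad and not terminal, and let $\sigma(x)$ lie in pass $t$. We claim
that $x$ has a bad child $y$ with $\sigma(y)\leq\sigma(x)$ for which one of the
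following holds.
\begin{itemize}
\item \emph{Slow step}: $\sigma(y)$ lies in a pass earlier than $t$.
\item \emph{Fast step}: in the ideal process $x$ fires at $\sigma(x)$, and either
$x$ is a seed or a child of $x$ other than $y$ fires at $\sigma(x)-1$.
\end{itemize}

In both processes $x$ begins pass $g$ in the same state, and in passes
$g,\ldots,t$ it receives values from its children only. For the algorithm this
holds because only seeds have in-neighbours in $R$, and to seeds \eqref{quiet}
applies. Suppose that no slow step is available. Then, before pass $t$, the
children of $x$ have the same firings in both processes. Each process executes
its firings in the order of their stamps, and by \eqref{noties} the ideal firings
of $x$ and of its children have distinct stamps. Induction over these firings
shows that $x$ has the same history in both processes before pass $t$. So it
begins pass $t$ with the same label, and it is either idle in both or due at the
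same stamp in both. As its records differ in pass $t$, it fires at $\sigma(x)$ in
both processes, with different labels.

Consequently there is a child $y$ which, in one of the processes, fires in pass
$t$ before $x$ and sends a value that it does not send before the firing of $x$
in the other. Suppose that the records of $y$ agreed up to and including
$\sigma(x)$. Then this firing would occur in both processes, at a stamp which is
strictly smaller than $\sigma(x)$ by \eqref{noties}, a contradiction. Thus $y$ is
bad and $\sigma(y)\leq\sigma(x)$. If $t=g$, then $x$ is a seed. If $t>g$, then
$x$ was made due by a child $y'$ firing at $\sigma(x)-1$, the same in both
processes. This firing left $y'$ idle, so $y'$ can become due again no earlier
than $x$ did. Hence in neither process does $y'$ fire before $x$ in pass $t$.
Therefore $y'\neq y$, and the claim is proved.

Now suppose that a node of depth at most $J+1$ is bad. Apply the claim repeatedly
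until a terminal node is reached. Along the way $\sigma$ does not increase, and
its pass number drops at each slow step. If the terminal node has depth $H$, then
there are at least $H-J-1$ steps, of which at most $k+T-g$ are slow. Otherwise,
by Lemma \ref{geometry}(a), there are at least $k-g-\ell-J-1$ steps, of which at
most $k+T-g-3\ell$ are slow. In either case at least $\ell-T-J-1\geq r+1$ steps
are fast, and at most one of them starts at a seed. The values of $\sigma$ at the
starting points of fast steps are stamps of ideal firings of distinct nodes, so
by \eqref{noties} they decrease strictly. Extending the path back to the root, we
obtain a ladder, which is impossible.

Thus no node of depth at most $J+1$ is bad. The nodes of depth at most $J$ are not
seeds, so in each pass they receive the same values in both processes.
\end{proof}

In the truncated process every finite label can be traced back, through the
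firings that delivered it, to the initial label of a unique seed. For given $t$
we say that a seed \emph{wins} if the label $\widetilde D_t$ of its root is traced
back to it. Changing an initial label changes the schedule of firings, so the
next statement needs a proof.

\begin{Lemma}\label{winner}
Assume the conclusions of Lemma \ref{geometry}. A winning seed still wins if its
initial label is lowered and all other data of the truncated process are kept.
\end{Lemma}

\begin{proof}
Let $x_0,\ldots,x_h$ be the path from the seed $x_0$ to its root. For $j<h$ let
$\tau_j$ be the stamp at which $x_j$ passes on the winning value in the original
run, and $\tau_j'\leq\infty$ the stamp of its next firing in that run. We show by
induction that in the modified run $x_j$ has the same firings before $\tau_j$,
passes on the lowered value at $\tau_j$, and does not fire strictly between
$\tau_j$ and $\tau_j'$. This is true for $x_0$, which has no seed below it and
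fires only once.

Assume it for $x_{j-1}$, where $1\leq j\leq h$. The other children of $x_j$ behave
identically in the two runs. Hence $x_j$ has the same history before
$\tau_{j-1}$, adopts the value sent at $\tau_{j-1}$ in both runs, and is then due
at the same stamp. Let $\vartheta\leq\infty$ be the first stamp after
$\tau_{j-1}$ at which the label of $x_j$ drops in the original run. Successive
firings of $x_{j-1}$ carry strictly decreasing values, so
$\vartheta\leq\tau_{j-1}'$. Thus, strictly between $\tau_{j-1}$ and $\vartheta$,
the node $x_{j-1}$ does not fire in the modified run. The values sent by the other
children in this period were rejected originally and are rejected again. So $x_j$
keeps the lowered value at least until $\vartheta$.

If $j<h$, then $\tau_j$ is the first firing of $x_j$ after $\tau_{j-1}$,
$\vartheta>\tau_j$ and $\tau_j'=\vartheta+1$. This gives the assertion for $x_j$.
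If $j=h$, then $\vartheta$ lies beyond pass $t$, because $x_0$ wins in the
original run. Hence it wins in the modified run too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{queue}]
It remains to prove the three bounds of Section \ref{approach}. The constants are
chosen in the order $J$, $W$, $\varepsilon$, $a$, $\delta$. Below,
$\xi_1,\xi_2,\ldots$ are independent copies of $\xi$.

\smallskip
\noindent{\sc Proof of \eqref{neither}}. Let $(Z_j)$ be a Galton--Watson process
with Poisson offspring of mean $c$. Almost surely it dies out or tends to
infinity. We can therefore fix $J$, and then $W$, such that
\begin{equation}\label{JW}
\E\,\frac{\mathbf{1}_{\{Z_J\geq1\}}}{Z_J+1}<\frac\eta4,\qquad
c^J\,\Prob\{\xi_1+\ldots+\xi_J>W\}<\frac\eta4.
\end{equation}
For distinct roots $u,v$ of $\bG$, let $N(u)$ be the set of nodes of depth $J$ in
the tree of $u$. Let $U(u,v)$ be the event that either some path from $N(u)$ to
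$u$ has weight greater than $W$, or
\begin{equation}\label{smallest}
N(u)\neq\emptyset\quad\text{and}\quad D_t(v)<\min_{x\in N(u)}D_t(x).
\end{equation}
Given $\cF$ and $|N(u)|$, the tree of $v$ and the subtrees of the nodes of $N(u)$
are i.i.d. So \eqref{smallest} has conditional probability at most $1/(|N(u)|+1)$.
By \eqref{density}, the conditional law of $|N(u)|$ converges to that of $Z_J$,
uniformly on the event \eqref{ball}. Hence $\Prob(U(u,v)\,|\,\cF)\leq\eta/2$ by
\eqref{JW}.

Assume \eqref{coupling} and the conclusions of Lemmas \ref{geometry} and
\ref{compare}. Consider a pair counted by $X_3$, and name its vertices $u,v$ so
that $d_t(v)+W<d_t(u)<\infty$. Since $\widetilde D_t(u)<\infty$, the tree of $u$ in
$\bT$ contains a seed, and $N(u)\neq\emptyset$ by Lemma \ref{geometry}(a). As the
pair is not exposed, \eqref{relaxed} applies to all arcs of the paths from $N(u)$
to $u$. If these paths have weight at most $W$, then $d_t(x)\geq d_t(u)-W>d_t(v)$
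for all $x\in N(u)$. Thus $U(u,v)$ occurs in any case.

So whp $X_3$ is at most the number of $j$ for which
$U(v_{2j-1},v_{2j})\cup U(v_{2j},v_{2j-1})$ occurs. Given $\cF$, these $K$ events
are independent and have probability at most $\eta$. Hoeffding's inequality yields
\eqref{neither}.

\smallskip
\noindent{\sc Proof of \eqref{exposed}}. Applying Lemma \ref{expansion} $J$ times,
we find $\varepsilon>0$ such that whp, from any set of at most $\varepsilon n$
vertices, at most $\eta n/2$ vertices can be reached along at most $J$ arcs.
Condition on a weighted graph with this property and with
$|Q_t|\leq\varepsilon n$. The pairs are then exposed independently, each with
probability at most $\eta$, and Hoeffding's inequality applies again.

\smallskip
\noindent{\sc Proof of \eqref{close}}. Since $\xi$ is nondegenerate, the largest
probability that $\xi_1+\ldots+\xi_b$ falls into an interval of a given length
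tends to zero as $b\to\infty$; see \cite[Chapter III]{Petrov}. Fix $b\in\N$ with
\begin{equation}\label{levy}
\sup_{x\in\mathbb{R}}\Prob\{x\leq\xi_1+\ldots+\xi_b\leq x+2W\}\leq\eta/8,
\end{equation}
and let $\mu$ be a median of $\xi_1+\ldots+\xi_b$. Now fix $a\leq1/100$ with
$a<1/(32b\log c)$, and then $\delta\leq a/4$ satisfying \eqref{delta}.

We work on the event of Lemma \ref{geometry}, which is determined by the
unweighted graph and the $v_j$. Put $M:=\lfloor k/(2b)\rfloor$. For each seed $z$
of $\bT$, divide the last $Mb$ arcs of $\pi_z$ into $M$ \emph{blocks} of $b$ arcs.
Let $\cH$ be generated by the unweighted graph, the $v_j$, and the weights of all
arcs outside the blocks.

The tail of a block arc lies in $R$ and, by Lemma \ref{geometry}(c), on only one of
the paths $\pi_z$. So the blocks are disjoint, and given $\cH$ their total weights
are independent copies of $\xi_1+\ldots+\xi_b$. The weights in $\bT$ are
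$\cH$-measurable, and by \eqref{order} so is the relative order of the numbers
$i(z)$. The labels $\widetilde D_t$ depend on these numbers only through their
relative order. Thus, by \eqref{quiet}, a block of $\pi_z$ influences
$\widetilde D_t$ only as a summand in the initial label of $z$.

Call a seed \emph{heavy} if at least $M/4$ of its blocks have weight at least $\mu$.
By Hoeffding's inequality, some seed of $\bT$ fails to be heavy with conditional
probability at most $c^{2\ell}e^{-M/8}$. This tends to zero by the choice of $a$.

Consider a pair $(u,v)=(v_{2j-1},v_{2j})$. Let $C$ be the event that
$\widetilde D_t(u)$ and $\widetilde D_t(v)$ are finite and differ by at most $W$.
Fix a seed $z$ in the tree of $u$ and one of its blocks, of weight $Y$. Condition on
$\cH$ and on the weights of all other blocks. Then $\widetilde D_t(v)$ is fixed, and
whenever $z$ wins, $\widetilde D_t(u)$ equals $Y$ plus a fixed number. By
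\eqref{levy}, the event $C\cap\{z\text{ wins},\ Y\geq\mu\}$ has conditional
probability at most $\eta/8$. If this probability is positive, then by Lemma
\ref{winner} the seed $z$ wins whenever $Y\leq\mu$, hence with conditional
probability at least $1/2$. Averaging over the other blocks gives
$$\Prob\big(C\cap\{z\text{ wins},\ Y\geq\mu\}\,\big|\,\cH\big)
\leq\frac\eta4\,\Prob\{z\text{ wins}\,|\,\cH\}.$$
Let $C_j$ be the event that $C$ occurs and the winner in the tree of $u$ is heavy.
Sum the last inequality over the seeds $z$ of this tree and over their blocks. Since
at most one of these seeds wins,
$$\frac M4\,\Prob(C_j\,|\,\cH)\leq\frac{M\eta}4\sum_z\Prob\{z\text{ wins}\,|\,\cH\}
\leq\frac{M\eta}4.$$
Given $\cH$, the events $C_1,\ldots,C_K$ depend on disjoint sets of blocks, so they
are independent, and each has probability at most $\eta$. By Lemma \ref{compare},
whp $X_1$ is at most the number of those which occur. Hoeffding's inequality gives
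\eqref{close}.
\end{proof}

\section{Appendix}

Here we prove three elementary facts about the unweighted digraph which were used
above.

\begin{Lemma}\label{walks}
Whp, any two different walks which start at $s$ and end in $\{v_1,\ldots,v_{2K}\}$
together use more than $1.95k$ distinct arcs.
\end{Lemma}

\begin{proof}
Whp $s,v_1,\ldots,v_{2K}$ are distinct, and we condition on such values. Take two
different walks using at most $1.95k$ arcs together. The first contains a path $P$
from $s$ to its endpoint $v$.

If the second walk ends at $v'\neq v$, then it contains a path, possibly of length
zero, from a vertex of $P$ to $v'$ which is otherwise disjoint from $P$. With $P$ it
forms a subgraph having $j$ arcs and $j+1$ vertices for some $j$, and three of the
vertices are prescribed.

If both walks end at $v$, then one of them uses an arc outside $P$. Follow it from
the first such arc until it next visits $P$, and erase the loops made outside $P$.
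With $P$ this forms a subgraph having $j$ arcs and $j$ vertices, and two of the
vertices are prescribed.

In both cases $j\leq1.95k$, and there are $O(k^4)$ possible shapes. Each of them
occurs with probability at most $n^{j-2}p^j=c^jn^{-2}\leq n^{-0.05}$.
\end{proof}

\begin{Lemma}\label{expansion}
For each $\beta\in(0,1)$ there is $\alpha\in(0,\beta)$ such that whp every set of at
most $\alpha n$ vertices contains the tails of at most $\beta n$ arcs.
\end{Lemma}

\begin{proof}
There are at most $(e/\alpha)^{\alpha n}$ sets of size $\lfloor\alpha n\rfloor$. For
each, the number of arcs in question is binomial with mean at most $c\alpha n$, so it
exceeds $\beta n$ with probability at most $(ec\alpha/\beta)^{\beta n}$. For small
$\alpha$ the product of the two bounds tends to zero.
\end{proof}

\begin{Lemma}\label{depth}
The largest finite value $\Delta_n$ of $\dist$ satisfies $\E\Delta_n=O(\log n)$.
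\end{Lemma}

\begin{proof}
Let $Y_i$ be the number of vertices other than $s$ discovered by breadth-first search
after $i$ vertices have been processed, so that $|B_{j+1}|=1+Y_{|B_j|}$. If the search
is continued with fictitious vertices after it has stopped, then $Y_i$ has the
distribution ${\rm Bin}(n-1,1-(1-p)^i)$.

Since $c(1-\zeta)<1$, we can fix $\beta\in(0,\zeta)$ with $c(1-\beta)<1$. By concavity
there is $\gamma>0$ such that $1-e^{-cx}\geq(1+3\gamma)x$ on $[0,\beta]$. Thus
$\E Y_i\geq(1+2\gamma)i$ for $i\leq\beta n$ and large $n$. By Chernoff's bound there
is a constant $C$ such that, with probability at least $1-1/n$, we have
$Y_i\geq(1+\gamma)i$ for all $C\log n\leq i\leq\beta n$. On this event, for a
deterministic $j_0=O(\log n)$, either $\Delta_n\leq j_0$ or $|B_{j_0}|\geq\beta n$.

Once $\beta n$ vertices have been discovered, the conditional mean size of each new
generation is at most $c(1-\beta)$ times the size of the preceding one. Hence
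$$\Prob\{|B_{j_0}|\geq\beta n,\ \Delta_n\geq j_0+j\}\leq n\,(c(1-\beta))^j,
\qquad j\in\N.$$
Since $\Delta_n\leq n$ always, the assertion follows.
\end{proof}

\end{document}
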